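\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{The Bianchi--Christgau--Pedersen conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[Minimal relations for Hilbert schemes of points]{Minimal relations in the cohomology of the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational cohomology ring of the Hilbert scheme of $n$ points in $\mathbb C^2$ has one minimal generator in each complex degree up to $n/2$. Bianchi, Christgau and Pedersen showed that its minimal relations have degree less than $\lfloor 3n/2\rfloor$, and conjectured that they have degree at most $n$. We prove this conjecture and show that minimal relations occur exactly in the degrees $\lceil n/2\rceil+1,\dots,n$. We count them exactly in degree $n$ and in all degrees up to $(5n+8)/7$, and asymptotically in all degrees up to $(5/6-\varepsilon)n$.

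The proofs take place in the dual of the graded Farahat--Higman algebra. The degree bound also holds for the $\kappa$ rings of moduli spaces of pointed curves of compact type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ring $\A_n$ and its minimal relations}
For $n\ge2$, let $\A_n:=H^*(\Hilb^n(\mathbb C^2);\Q)$. The odd cohomology vanishes, and we give $H^{2d}$ the degree $d$. By a theorem of Lehn and Sorger \cite{LS}, $\A_n$ is the associated graded ring of the center of $\Q\mathfrak S_n$, filtered by giving degree $n-c$ to a permutation with $c$ cycles.

Ellingsrud and Str\o mme \cite{ES} showed that the Chern classes of the tautological bundle generate $\A_n$, and the relations among them are described in \cite{LS}. This presentation is far from minimal. The search for a minimal one was started by Bianchi, Christgau and Pedersen \cite{BCP}, in connection with the stable cohomology of Hurwitz spaces.

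Put $m:=\lfloor n/2\rfloor$. By \cite[Theorem 1.1]{BCP}, a minimal generating set of $\A_n$ has one element in each degree $1,\dots,m$. Thus
$$\A_n=S/J_n,\qquad S:=\Q[x_1,\dots,x_m],\quad \deg x_k=k.$$
The number of \emph{minimal relations} of degree $d$ is
$$r(n,d):=\dim\,(J_n/S_+J_n)_d,$$
where $S_+=(x_1,\dots,x_m)$. It does not depend on the choice of generators. Computations for $n\le10$ led to the following statement \cite[Section 4]{BCP}.

\begin{conj}
For every $d>n$, one has $r(n,d)=0$.
\end{conj}

\subsection{Former results and main theorems}
Two facts about $r(n,d)$ are proved in \cite{BCP} for general $n$. First, $r(n,d)=0$ for $d\ge\lfloor 3n/2\rfloor$. Second, the first relations have degree $\lceil n/2\rceil+1$; there is one if $n$ is even, and there are two if $n\ge5$ is odd. We prove the conjecture in a sharp form.

\begin{thm}[Main result]\label{thm main}
Let $n\ge2$. Then $r(n,d)\neq0$ if and only if $\lceil n/2\rceil<d\le n$. Moreover, $r(n,n)=2$ if $n\ge4$ is even, and $r(n,n)=1$ otherwise.
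\end{thm}

Our second theorem counts the relations. Define integers $Q(t)$ and $E(t)$, equal to zero for $t\le0$, by
\begin{align*}
\sum_tQ(t)q^t&=\frac{q}{1-q}\prod_{2\nmid j}\frac1{1-q^j}=q+2q^2+3q^3+5q^4+7q^5+10q^6+\cdots,\\
\sum_tE(t)q^t&=\frac{q^3}{(1-q)(1-q^2)}\prod_{3\nmid j}\frac1{1-q^j}=q^3+2q^4+5q^5+8q^6+\cdots.
\end{align*}

\begin{thm}\label{thm count}
For $n\ge2$ and $d>n/2$,
$$Q(2d-n)-E(3d-2n)\ \le\ r(n,d)+1\ \le\ Q(2d-n).$$
The first inequality is an equality when $7d\le5n+8$. In particular, $r(n,d)=Q(2d-n)-1$ when $3d\le2n+2$.
\end{thm}

\begin{exe}
The ring $\A_{20}$ has $1,4,9,18,27$ minimal relations in degrees $11,\dots,15$. It has two in degree $20$ and none in higher degree.
\end{exe}

The two bounds are asymptotically equal for $d\le(5/6-\varepsilon)n$, so the total number of minimal relations is $\exp(\Theta(\sqrt n))$ (Corollary \ref{cor asymptotics}). We do not obtain an exact formula for $(5n+8)/7<d<n$.

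\subsection{Steps of the proof}
\begin{itemize}
\item Each $\A_n$ is a quotient of the graded Farahat--Higman algebra. By a theorem of Macdonald, the dual of this algebra is a polynomial ring with two systems of generators, $(a_k)$ and $(f_k)$, related by Lagrange inversion. Minimal relations are dual to polynomials whose derivatives in the $a_k$ have small degree in the $f_k$.
\item A triangularity argument shows that a nonconstant polynomial not involving $a_1,\dots,a_{k-1}$ has degree at least $k$ in the $f_i$. This gives the conjecture.
\item The derivations $\partial/\partial a_k$ are the flows of the Hopf hierarchy on a series $p_1z+p_2z^2+\cdots$. Minimal relations correspond to invariant polar parts along $p_1=0$. We count these after inverting $p_2$, which gives $Q$. We then count the possible poles along $p_2=0$, which gives $E$.
\end{itemize}

\subsection{Outline of the paper}
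Section \ref{sec prelim} sets up the duality. Theorems \ref{thm main} and \ref{thm count} are proved in Sections \ref{sec main} and \ref{sec count}. Section \ref{sec cons} contains the asymptotic count and the applications to equivariant cohomology and to $\kappa$ rings.

\section{Preliminaries}\label{sec prelim}

\subsection{The graded Farahat--Higman algebra}
A partition $\lambda$ has size $|\lambda|$ and $\ell(\lambda)$ parts. For a sequence $(f_i)$ we write $f_\lambda=\prod_i f_{\lambda_i}$. Consider the graded rings
$$\Z:=\Q[x_1,x_2,\dots],\qquad \OO:=\Q[a_1,a_2,\dots],\qquad \deg x_k=\deg a_k=k.$$
Put $\mm:=(x_1,x_2,\dots)$ and $\partial_k:=\partial/\partial a_k$. The pairing
$$\langle x_{k_1}\cdots x_{k_s},\Phi\rangle:=(\partial_{k_1}\cdots\partial_{k_s}\Phi)(0)$$
is perfect in each degree, and multiplication by $x_k$ is adjoint to $\partial_k$.

Define $F(z)=1+\sum_{i\ge1}f_iz^i$, with $f_i\in\OO_i$, by
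\begin{equation}\label{eq y}
y=zF(z),\qquad y=z\exp\Big(\sum_{k\ge1}a_ky^k\Big).
\end{equation}
For instance, $f_1=a_1$ and $f_2=a_2+\frac32a_1^2$. The $f_i$ freely generate $\OO$. Let $(c_\lambda)$ be the basis of $\Z$ dual to $(f_\lambda)$.

\begin{thm}[\cite{FH,Mac,LS}]\label{thm known}
The space $I_n:=\Span\{c_\lambda:|\lambda|+\ell(\lambda)>n\}$ is an ideal of $\Z$, and $\A_n\cong\Z/I_n$ as graded rings.
\end{thm}

Here $c_\lambda$ corresponds to the sum of the permutations whose nontrivial cycles have lengths $\lambda_i+1$. Farahat and Higman \cite{FH} showed that the top-degree structure constants of these sums do not depend on $n$. Macdonald \cite[I.7, Examples 24--25]{Mac} identified them with those of the $c_\lambda$; see also \cite{GJ}. Our normalization is that of \cite[Theorem 3.2]{Th}.

Lagrange inversion gives the following formula (see \cite[(43)]{Th}):
\begin{equation}\label{eq Lagrange}
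a_j=-\frac1j\,[z^j]F(z)^{-j}.
\end{equation}
Differentiating $\log z=\log y-\sum a_ky^k$ with respect to $a_k$ at fixed $z$ gives
\begin{equation}\label{eq flow}
\partial_ky=y^k\,z\frac{dy}{dz}.
\end{equation}

\subsection{Minimal relations by duality}
The degree bound will use only one property of the $f_i$.

\begin{defi}
A \emph{full system} is a sequence of elements $f_i\in\OO_i$, $i\ge1$, which freely generate $\OO$, and such that every $f_\lambda$ with $|\lambda|=j$ has a nonzero coefficient in $a_j$.
\end{defi}

By \eqref{eq Lagrange}, the sequence defined in \eqref{eq y} is a full system. Given any full system, the \emph{length} $\len\Phi$ of a nonzero $\Phi\in\OO$ is the largest $\ell(\lambda)$ such that $f_\lambda$ occurs in $\Phi$. In particular $\len a_j=j$. We set
$$\OO^{(n)}:=\Span\{f_\lambda:|\lambda|+\ell(\lambda)\le n\},\qquad
W_n:=\{\Phi\in\OO:\partial_k\Phi\in\OO^{(n)}\text{ for all }k\}.$$
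A nonzero $\Phi\in\OO_d$ lies in $\OO^{(n)}$ if and only if $d+\len\Phi\le n$. Every $a_d$ lies in $W_n$.

\begin{lem}\label{lem dual}
Fix a full system, and let $I\subset\Z$ be a homogeneous ideal with $I^\perp=\OO^{(n)}$. Then $x_1,\dots,x_m$ minimally generate $\Z/I$, and they satisfy no relation of degree at most $m$. For $d>m$, the number of minimal relations of degree $d$ is
$$\dim\,(W_n/\OO^{(n)})_d-1.$$
\end{lem}

\begin{proof}
For $d\le m$ we have $\OO_d\subset\OO^{(n)}$, so $I_d=0$. For $d>m$, the degree $d$ part of $(I+\mm^2)^\perp$ is $\Q a_d\cap\OO^{(n)}=0$. This proves the first statement.

For $j>m$, choose a homogeneous $w_j\in I$ with $w_j-x_j\in S$, and let $\mathfrak w$ be the ideal generated by the $w_j$. Then $\Z=S[w_{m+1},w_{m+2},\dots]$. With $J=I\cap S$, we have $I=J\oplus\mathfrak w$ and $\mm I=S_+J\oplus\mm\mathfrak w$. Hence
$$\dim(I/\mm I)_d=\dim(J/S_+J)_d+1\qquad(d>m).$$
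Finally, $(\mm I)^\perp=W_n$ by adjunction.
\end{proof}

By Theorem \ref{thm known}, the lemma applies to $\A_n$ with the system \eqref{eq y}.

\section{Proof of Theorem \ref{thm main}}\label{sec main}

\subsection{The degree bound}
In this subsection the full system is arbitrary.

\begin{lem}\label{lem length}
Let $\Psi\in\Q[a_k,a_{k+1},\dots]$ be nonzero and homogeneous of positive degree. Let $s$ be the smallest number of factors in a monomial $a_\mu$ of $\Psi$. Then $\len\Psi\ge k+s-1$.
\end{lem}

\begin{proof}
Among the monomials $a_\mu$ of $\Psi$ with $s$ factors, choose the one for which $\mu=(\mu_1\ge\dots\ge\mu_s)$ is lexicographically largest. Put $h=s+k-1$ and
$$(i_1,\dots,i_h):=(\mu_1,\dots,\mu_{s-1},\ \mu_s-k+1,\ \underbrace{1,\dots,1}_{k-1}).$$
These integers are positive because $\mu_s\ge k$. For $B\subset\{1,\dots,h\}$, put $i_B=\sum_{t\in B}i_t$. The chain rule gives
\begin{equation}\label{eq chain}
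\frac{\partial^h\Psi}{\partial f_{i_1}\cdots\partial f_{i_h}}(0)
=\sum_\pi\Big(\prod_{B\in\pi}\partial_{i_B}\Big)\Psi(0)\ \prod_{B\in\pi}\frac{\partial^{|B|}a_{i_B}}{\prod_{t\in B}\partial f_{i_t}}(0),
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,h\}$. The last product is nonzero since the system is full. So $\pi$ contributes if and only if $\prod_{B\in\pi}a_{i_B}$ occurs in $\Psi$.

Suppose that $\pi$ contributes. A block disjoint from $\{1,\dots,s\}$ would have $i_B\le k-1$, so there is no such block. By minimality of $s$, there are then exactly $s$ blocks, each containing one of $1,\dots,s$. Their sums are
$$\mu_1+e_1,\ \dots,\ \mu_{s-1}+e_{s-1},\ \mu_s-(e_1+\dots+e_{s-1}),\qquad e_t\ge0.$$
If some $e_t$ is positive, the decreasing rearrangement of this list strictly dominates $\mu$. It is then lexicographically larger than $\mu$, which is impossible. Hence $\pi=\{\{1\},\dots,\{s-1\},\{s,\dots,h\}\}$. This set partition does contribute, so \eqref{eq chain} is nonzero and $\len\Psi\ge h$.
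\end{proof}

\begin{prop}\label{prop bound}
For $d>n$, we have $(W_n)_d=\Q a_d$. Hence, in the setting of Lemma \ref{lem dual}, there is no minimal relation of degree greater than $n$.
\end{prop}

\begin{proof}
Otherwise there is a nonzero $\Phi\in(W_n)_d$ in which $a_d$ does not occur. Let $k<d$ be the smallest index of a variable occurring in $\Phi$. Lemma \ref{lem length} applies to $\partial_k\Phi$, which has degree $d-k$ and lies in $\OO^{(n)}$. We obtain
$$n\ge(d-k)+\len\partial_k\Phi\ge d,$$
a contradiction.
\end{proof}

This proves the conjecture.

\subsection{Relations in every degree up to $n$}
Until Section \ref{sec kappa}, we use the system \eqref{eq y}. For $\Phi\in\OO_j$ with $j\ge2$, let $\tau(\Phi)\in\Q^2$ be the pair of coefficients of $f_1^j$ and $f_1^{j-2}f_2$ in $\Phi$. For $t>0$, the binomial theorem gives
\begin{equation}\label{eq tau}
\tau\big([z^j]F^{-t}\big)=\binom{-t}{j}\Big(1,\,-\frac{j(j-1)}{t+j-1}\Big).
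\end{equation}
By \eqref{eq Lagrange}, $\tau(a_j)$ is therefore a nonzero multiple of $\big(1,-\frac{j(j-1)}{2j-1}\big)$.

Put $L_d:=[z^d]\log F(z)$. By \eqref{eq flow} we have $\partial_k\log F=\frac1k\,z\frac{d}{dz}y^k$, so
\begin{equation}\label{eq L}
\partial_kL_d=\frac dk\,[z^{d-k}]F^k.
\end{equation}
The right-hand side has degree $d-k$ and length at most $k$. Thus $L_d\in W_n$ for $d\le n$.

\begin{prop}\label{prop exist}
If $\lceil n/2\rceil<d\le n$, then $r(n,d)\ge1$. If $d\le\lceil n/2\rceil$, then $r(n,d)=0$.
\end{prop}

\begin{proof}
In the first case $2d-1>n$, so $\tau$ vanishes on $\OO^{(n)}_d$. The vector $\tau(L_d)$ is a nonzero multiple of $(1,-d)$, which is not proportional to $\tau(a_d)$. Hence $a_d$ and $L_d$ are independent in $W_n/\OO^{(n)}$, and we apply Lemma \ref{lem dual}.

In the second case, by Lemma \ref{lem dual} we only need to consider $2d=n+1$. Then $(\OO/\OO^{(n)})_d$ is spanned by $f_1^d$, so $r(n,d)=0$.
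\end{proof}

\subsection{Relations of degree $n$}
We need to know when the length in Lemma \ref{lem length} can equal $k$.

\begin{lem}\label{lem equality}
Let $k\ge2$, and let $\Psi\in\Q[a_k,a_{k+1},\dots]$ be nonzero and homogeneous of degree $e>0$. If $\len\Psi\le k$, then $e=k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem length}, the monomial $a_e$ occurs in $\Psi$. We normalize its coefficient to $1$. If $e=k+1$, then $\Psi=a_{k+1}$, which has length $k+1$. It remains to exclude $e\ge k+2$.

By \eqref{eq Lagrange}, $\partial a_j/\partial f_i=[z^{j-i}]F^{-j-1}$. In degrees at most $k+1$, the ring $\Q[a_k,a_{k+1},\dots]$ is spanned by $1,a_k,a_{k+1}$. Write $\partial_{e-k}\Psi=ua_k$ and $\partial_{e-k-1}\Psi=va_{k+1}$ with $u,v\in\Q$. The chain rule gives
\begin{align*}
\partial\Psi/\partial f_{e-k}&=[z^k]F^{-e-1}+ua_k,\\
\partial\Psi/\partial f_{e-k-1}&=[z^{k+1}]F^{-e-1}-(e-k+1)\,uf_1a_k+va_{k+1}.
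\end{align*}
Neither expression contains a monomial $f_\lambda$ with $\ell(\lambda)\ge k$. By the first line, the coefficient of $f_1^k$ in $ua_k$ is $-\beta$, where $\beta=\binom{-e-1}{k}\neq0$. Applying $\tau$ to the second line and using \eqref{eq tau}, we get, for some $v'\in\Q$,
$$\beta\Big(-\frac{e+k+1}{k+1},\,k\Big)+(e-k+1)\beta\Big(1,\,-\frac{k(k-1)}{2k-1}\Big)+v'\Big(1,\,-\frac{k(k+1)}{2k+1}\Big)=0.$$
The linear form $(X,Y)\mapsto\frac{k+1}{2k+1}X+\frac1kY$ kills the last vector. Applying it gives
$$0=\beta\,\frac{k-e}{2k+1}+\beta\,\frac{2k(e-k+1)}{4k^2-1}=\beta\,\frac{e+k}{4k^2-1},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Propositions \ref{prop bound} and \ref{prop exist}, it remains to compute $r(n,n)$. Since $\OO^{(n)}_n=0$, it equals $\dim(W_n)_n-1$.

Let $\Phi\in(W_n)_n$. Then $\partial_1\Phi$ is a multiple of $f_{n-1}$, and $\partial_1L_n=nf_{n-1}$ by \eqref{eq L}. After subtracting multiples of $L_n$ and $a_n$, we may assume that neither $a_1$ nor $a_n$ occurs in $\Phi$. If $\Phi\ne0$, let $k\ge2$ be the smallest index of a variable in $\Phi$. Then $\partial_k\Phi$ has degree $n-k>0$ and length at most $k$. Lemma \ref{lem equality} gives $n=2k$, so $\Phi$ is a multiple of $a_k^2$.

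Conversely, $a_k^2\in W_{2k}$ because $\len a_k=k$. Thus $(W_n)_n$ has the basis $a_n,L_n,a_{n/2}^2$ if $n\ge4$ is even, and the basis $a_n,L_n$ otherwise.
\end{proof}

\section{Counting relations via the Hopf hierarchy}\label{sec count}

\subsection{Invariant polar parts}
Let $V=\Q[p_1,p_2,\dots]$ and $P(z)=\sum_{i\ge1}p_iz^i$. We give $p_i$ the bidegree $(i,1)$. For $k\ge1$, define a derivation $D_k$ of $V$, of bidegree $(0,k)$, by
\begin{equation}\label{eq Hopf}
D_kP=P^k\,z\frac{dP}{dz}.
\end{equation}
These are the flows of the Hopf hierarchy in the variable $\log z$. Up to normalization they are adjoint to Lehn's operators \cite{Le}; the link with the Hopf hierarchy is also discussed in \cite{Th}. Note that $D_kp_i=0$ for $i\le k$, and $D_1p_2=p_1^2$. An element killed by every $D_k$ is called \emph{invariant}, and a superscript $D$ denotes the space of invariants.

Setting $f_i=p_{i+1}/p_1^{i+1}$ identifies $V[p_1^{-1}]$ with $\OO[p_1^{\pm1}]$. Then $y=P(z/p_1)$, so $D_k=\partial_k$ by \eqref{eq flow}. In particular the $D_k$ commute. Multiplication by $p_1^n$ maps $\OO_d$ onto the part of $V[p_1^{-1}]$ of bidegree $(n,n-d)$. It maps $\OO^{(n)}_d$ onto the corresponding part of $V$. Lemma \ref{lem dual} becomes
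\begin{equation}\label{eq polar}
r(n,d)+1=\dim\,\big(V[p_1^{-1}]/V\big)^D_{(n,n-d)}\qquad(d>n/2).
\end{equation}

We study this space through the first terms of a Cousin complex. Put
$$M:=\frac{V[p_1^{-1},p_2^{-1}]}{V[p_2^{-1}]},\qquad N:=\frac{V[p_1^{-1},p_2^{-1}]}{V[p_1^{-1}]+V[p_2^{-1}]}.$$
The $D_k$ act on both spaces, and the kernel of $M\to N$ is $V[p_1^{-1}]/V$. Hence we have an exact sequence
\begin{equation}\label{eq exact}
0\longrightarrow\big(V[p_1^{-1}]/V\big)^D\longrightarrow M^D\longrightarrow N^D.
\end{equation}

\subsection{Series of a given order}
For $e\ge2$, the ideal $(p_1,\dots,p_{e-1})$ is stable under the $D_k$. So they act on
$$B_e:=\Q[p_e^{\pm1},p_{e+1},p_{e+2},\dots]$$
by \eqref{eq Hopf}, with $P=p_ez^e+\cdots$, and $p_e$ is invariant. The \emph{excess} of an element of $B_e$ of bidegree $(i,l)$ is $i-el$. Thus $p_{e+j}$ has excess $j$.

Write $P=p_ez^eU(z)$ and set
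$$b_j:=p_e^{\,j}\,[z^j]\,U^{-j/e}\qquad(j\ge1).$$
Up to a power of $p_e$, this is the residue of $P^{-j/e}dz/z$, the usual form of a conserved quantity of the Hopf equation. It is a polynomial in $p_e,\dots,p_{e+j}$ of bidegree $((e+1)j,j)$, so its excess is $j$.

\begin{lem}\label{lem strata}
Let $e\ge2$.
\begin{enumerate}
\item We have $B_e^D=\Q[p_e^{\pm1}][\,b_j:e\nmid j\,]$. In a bidegree of excess $t$, its dimension is the number of partitions of $t$ with no part divisible by $e$.
\item Let $\varphi_k\in B_e$ be zero for all but finitely many $k$, and suppose that $D_j\varphi_k=D_k\varphi_j$ for all $j,k$. Then there is $\varphi\in B_e$ with $D_k\varphi=\varphi_k$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $b_j$ is $-\frac je\,p_e^{j-1}p_{e+j}$ plus a polynomial in earlier variables. So $B_e$ is the polynomial ring in $b_1,b_2,\dots$ over $\Q[p_e^{\pm1}]$. With $t=j-ek$, formula \eqref{eq Hopf} gives
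$$D_kb_j=-\frac je\,p_e^{\,j+k}\,[z^t]\,U^{-t/e}\Big(e+\frac{zU'}{U}\Big).$$
If $t\ne0$, then $U^{-t/e}zU'/U=-\frac et\,z(U^{-t/e})'$, and the coefficient vanishes. If $t=0$, it equals $e$. Therefore
$$D_k=-ek\,p_e^{(e+1)k}\,\frac{\partial}{\partial b_{ek}}.$$
This gives (1). It also reduces (2) to the exactness of closed polynomial one-forms.
\end{proof}

\subsection{The two inequalities}
Let $M_u\subset M$ be the image of $p_1^{-u}V[p_2^{-1}]$. Then $M_0=0$. For $u\ge1$, taking the coefficient of $p_1^{-u}$ gives an isomorphism $M_u/M_{u-1}\cong B_2$ which commutes with the $D_k$.

\begin{prop}\label{prop M}
Every invariant of $M_u/M_{u-1}$ lifts to an invariant of $M_u$. Moreover, $\dim M^D_{(n,n-d)}=Q(2d-n)$.
\end{prop}

\begin{proof}
Let $\varphi\in M_u$ be any lift. The elements $D_k\varphi$ lie in $M_{u-1}$, and all but finitely many vanish. Suppose that they all lie in $M_v$, with $1\le v<u$. By Lemma \ref{lem strata}(2), applied in $M_v/M_{v-1}$, we can change $\varphi$ by an element of $M_v$ so that they all lie in $M_{v-1}$. Repeating this step makes $\varphi$ invariant. A bihomogeneous invariant has a bihomogeneous invariant lift, obtained by taking a component.

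In bidegree $(n,n-d)$, the coefficient of $p_1^{-u}$ has excess $2d-n-u$ in $B_2$. Summing the dimensions in Lemma \ref{lem strata}(1) over $u\ge1$ gives $Q(2d-n)$.
\end{proof}

An element of $N$ is uniquely a finite sum
$$\sum_{u,w\ge1}p_1^{-u}p_2^{-w}\varphi_{u,w},\qquad \varphi_{u,w}\in\Q[p_3,p_4,\dots].$$
Its \emph{leading term} is the nonzero term with the lexicographically largest pair $(u,w)$.

\begin{prop}\label{prop N}
We have $\dim N^D_{(n,n-d)}\le E(3d-2n)$.
\end{prop}

\begin{proof}
Up to terms with smaller $(u,w)$, the operator $D_k$ acts on $p_1^{-u}p_2^{-w}\varphi$ through its action on $\varphi\in B_3$. So the coefficient of the leading term of an invariant lies in $B_3^D$. In bidegree $(n,n-d)$, this coefficient has excess $3d-2n-2u-w$. By Lemma \ref{lem strata}(1), the dimension is at most the number of triples $(u,w,\sigma)$ such that
\begin{equation}\label{eq triples}
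u,w\ge1,\qquad 2u+w+|\sigma|=3d-2n,
\end{equation}
where $\sigma$ is a partition with no part divisible by $3$. This number is $E(3d-2n)$.
\end{proof}

\subsection{Extending invariants from $B_3$}
To obtain equality, we construct enough invariants of $B_2$ without poles. For $\varphi\in\Q[p_2,p_3,\dots]$, let $\overline\varphi$ be its value at $p_2=0$. If $\varphi\in B_2^D$, then $\overline\varphi\in B_3^D$.

\begin{lem}\label{lem Theta}
For every $j\ge1$ not divisible by $3$, there is a polynomial $\Theta_j\in\Q[p_2,p_3,\dots]\cap B_2^D$ of bidegree $(7j,2j)$ in which $p_3^{2j-1}p_{3+j}$ occurs.
\end{lem}

\begin{proof}
We argue by induction on $j$. Observe first that if $\Theta_i$ exists, then $\overline\Theta_i\in B_3^D$ has excess $i$ and involves $p_{3+i}$. So it can replace $b_i$ as a generator of $B_3^D$, by a triangular change of variables.

Let $\mathfrak a=(p_4,p_5,\dots)\subset\Q[p_2,p_3,\dots]$. For odd $i$, the invariant $b_i$ of $B_2$ has bidegree $(3i,i)$, and
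$$b_i\equiv\binom{-i/2}{i}p_3^i-\frac i2\sum_{h=1}^{i-1}C_{i,h}\,p_2^hp_3^{i-1-h}p_{3+h}\pmod{\mathfrak a^2}.$$
Here $C_{i,h}=\binom{-i/2-1}{i-1-h}$, which is zero for $h\ge i$. We have $C_{i,0}\neq0$ and $C_{i,h}=C_{i,0}R_h(i)$, where
$$R_h(X):=(-1)^h\prod_{t=1}^h\frac{X-t}{3X/2-t}.$$

Consider the matrix $(C_{i,h})$ with rows $i=1,3,\dots,2j+1$ and columns $h=1,\dots,j$. We claim that its last column is not a combination of the others. Otherwise some rational function $R_j-\sum_{h<j}u_hR_h$ would vanish at $j+1$ points. Its numerator over $\prod_{t\le j}(3X/2-t)$ has degree at most $j$, so it would vanish identically. But $R_j$ has a pole at $X=2j/3$, because this is not an integer, and the $R_h$ with $h<j$ have none there. This proves the claim.

Since $2j+1\le3j$, we may form linear combinations of the invariant polynomials $p_3^{3j-i}b_i$, $i=1,3,\dots,2j+1$. The one with $i=1$ is $-\frac12p_3^{3j}$. By the claim, some combination $\varphi$, of bidegree $(9j,3j)$, has the following property:
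\begin{quote}
$(*)$\quad $p_3^{3j}$ does not occur in $\varphi$, and for $1\le h\le j$ the monomial $p_2^hp_3^{3j-1-h}p_{3+h}$ occurs if and only if $h=j$.
\end{quote}

Let $p_2^h$ be the largest power of $p_2$ dividing $\varphi$. By $(*)$ and the bidegree, $1\le h\le j$. Suppose that $h<j$. Then $\overline{\varphi/p_2^h}\in B_3^D$ has excess $h$. By induction and by comparing bidegrees,
$$\overline{\varphi/p_2^h}=p_3^{3j-3h}\sum_\sigma u_\sigma\overline\Theta_\sigma,$$
where $\sigma$ runs over the partitions of $h$ with no part divisible by $3$. Only the term $\sigma=(h)$ can involve $p_{3+h}$, so it is absent by $(*)$.

Replace $\varphi$ by the invariant $\varphi-p_2^hp_3^{3j-3h}\sum_\sigma u_\sigma\Theta_\sigma$, which is divisible by $p_2^{h+1}$. Each $\Theta_i$ lies in $\mathfrak a$, because of its bidegree. So we have subtracted an element of $\mathfrak a^2$, and $(*)$ still holds. After finitely many steps $h=j$, and we take $\Theta_j=\varphi/p_2^j$.
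\end{proof}

\begin{exe}
One can take $\Theta_1=2p_2p_5-5p_3p_4$. Indeed, in $B_2$ we have $D_1p_4=2p_2^2$ and $D_1p_5=5p_2p_3$.
\end{exe}

\begin{proof}[Proof of Theorem \ref{thm count}]
The two inequalities follow from \eqref{eq polar}, \eqref{eq exact} and Propositions \ref{prop M} and \ref{prop N}.

Assume that $7d\le5n+8$. For a triple $(u,w,\sigma)$ as in \eqref{eq triples}, put
$$c:=n-d+u+w-2|\sigma|=5n-7d+5u+3w\ge0.$$
Then $p_1^{-u}p_2^{-w}p_3^c\,\Theta_\sigma$ is an invariant of $M_u/M_{u-1}$ of bidegree $(n,n-d)$. By Proposition \ref{prop M}, it lifts to $M_u^D$. The image of the lift in $N$ has leading term $p_1^{-u}p_2^{-w}p_3^c\,\overline\Theta_\sigma$. The $\overline\Theta_\sigma$ are linearly independent over $\Q[p_3^{\pm1}]$, so these images are linearly independent. Hence $M^D\to N^D$ has rank exactly $E(3d-2n)$ in bidegree $(n,n-d)$, and \eqref{eq exact} gives the equality.
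\end{proof}

\section{Some consequences}\label{sec cons}

\subsection{The growth of the number of relations}

\begin{cor}\label{cor asymptotics}
Fix $\varepsilon>0$. As $n\to\infty$, uniformly for $n/2<d\le(5/6-\varepsilon)n$,
$$r(n,d)+1=(1-o(1))\,Q(2d-n).$$
Moreover,
$$\Big(\frac{\pi\sqrt2}{3}-o(1)\Big)\sqrt n\ \le\ \log\sum_dr(n,d)\ \le\ \Big(\frac{\pi}{\sqrt3}+o(1)\Big)\sqrt n.$$
\end{cor}

\begin{proof}
By Meinardus' theorem \cite[Theorem 6.2]{An}, the logarithm of the number of partitions of $t$ with no part divisible by $e$ is asymptotic to $\pi\sqrt{\frac23(1-\frac1e)t}$. Hence $\log Q(t)\sim\frac\pi3\sqrt{3t}$ and $\log E(t)\sim\frac\pi3\sqrt{4t}$.

For $3d\le2n+2$, the first statement is exact. For the other values of $d$, we have $2d-n\ge n/3$ and
$$4(3d-2n)\le3(2d-n)-6\varepsilon n.$$
So $E(3d-2n)=o(Q(2d-n))$ uniformly, and Theorem \ref{thm count} applies. Taking $d/n$ close to $5/6$ gives the lower bound for the sum. By Theorems \ref{thm main} and \ref{thm count}, the sum is at most $nQ(n)$, which gives the upper bound.
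\end{proof}

\subsection{Equivariant cohomology}
Let $T=(\mathbb C^*)^2$ act on the plane by scaling the coordinates.

\begin{cor}
As an algebra over $\Q[t_1,t_2]=H_T^*(\mathrm{pt};\Q)$, the ring $H_T^*(\Hilb^n(\mathbb C^2);\Q)$ has a minimal presentation with generators of degrees $1,\dots,m$ and with $r(n,d)$ relations of degree $d$. In particular, its relations are generated in degrees at most $n$.
\end{cor}

\begin{proof}
Since the odd cohomology vanishes, this ring is free over $\Q[t_1,t_2]$, and its quotient by $(t_1,t_2)$ is $\A_n$. Lifting the generators gives a surjection from $S[t_1,t_2]$, with kernel $K$. By freeness, $K/(t_1,t_2)K\cong J_n$. Therefore $K/(t_1,t_2,S_+)K\cong J_n/S_+J_n$.
\end{proof}

\subsection{The $\kappa$ rings of curves of compact type}\label{sec kappa}
Let $M^c_{g,p}$ be the moduli space of stable curves of compact type, of genus $g$ with $p$ marked points. Let $\kappa^*(M^c_{g,p})$ be the subring of its rational Chow ring generated by the classes $\kappa_i$. Suppose that $p\ge1$ and $n:=2g-2+p\ge2$. Pandharipande \cite{Pa} proved that $\kappa_i\mapsto\kappa_i$ defines an isomorphism
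\begin{equation}\label{eq universality}
\kappa^*(\overline M_{0,n+2})\cong\kappa^*(M^c_{g,p}),
\end{equation}
and that $\kappa_1,\dots,\kappa_{\lfloor n/2\rfloor}$ are minimal generators.

\begin{thm}
The ideal of relations among $\kappa_1,\dots,\kappa_{\lfloor n/2\rfloor}$ in $\kappa^*(M^c_{g,p})$ is generated in degrees at most $n=2g-2+p$. If $p$ is even, a relation of degree $n$ is needed.
\end{thm}

\begin{proof}
By \eqref{eq universality}, we may work on $\overline M_{0,n+2}$. Let $I\subset\Z$ be the kernel of $x_k\mapsto\kappa_k$, and put
$$\gamma_i:=\frac1{(i+1)!}\int_{\overline M_{0,i+3}}\exp\Big(\sum_ka_k\kappa_k\Big)\in\OO_i.$$
By \cite{Ke}, a class on $\overline M_{0,n+2}$ vanishes if and only if it integrates to zero on every stratum. The strata are products $\prod_v\overline M_{0,i_v+3}$ with $i_v\ge0$ and $\sum_v(i_v+1)=n$, and every such product occurs. The class $\kappa_k$ restricts to the sum of the classes $\kappa_k$ of the factors. Hence
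$$I^\perp=\Span\{\gamma_\lambda:|\lambda|+\ell(\lambda)\le n\}.$$

We show that $(\gamma_i)$ is a full system. Write $\sum_{i\ge0}T_it^i=\exp(-\sum_ka_kt^k)$. By a theorem of Kaufmann, Manin and Zagier \cite{KMZ}, the series $y=z+\sum_{i\ge1}\gamma_iz^{i+1}$ and $z=\sum_{i\ge0}T_iy^{i+1}/(i+1)!$ are inverse to each other. So the $\gamma_i$ freely generate $\OO$, and Lagrange inversion gives
$$T_i=i!\,[z^i]\Big(1+\sum_{h\ge1}\gamma_hz^h\Big)^{-i-1}.$$

Let $i=i_1+\dots+i_s$. The derivative of $T_i$ with respect to $\gamma_{i_1},\dots,\gamma_{i_s}$ at $0$ is $(-1)^s(i+s)!$. Up to sign, this counts the permutations of a disjoint union of $s$ sets of sizes $i_1+1,\dots,i_s+1$. By the exponential formula, the same derivative of $a_i$ is $(-1)^{s-1}$ times the number of these permutations which preserve no proper nonempty union of the sets. A long cycle is such a permutation, so the derivative is nonzero and the system is full.

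The first statement now follows from Proposition \ref{prop bound}. If $p$ is even, so is $n$, and $(W_n)_n$ contains both $a_n$ and $a_{n/2}^2$. Since $\OO^{(n)}_n=0$, Lemma \ref{lem dual} gives the second statement.
\end{proof}

\end{document}
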